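# Exact Mal'cev conditions for finiteness properties of direct products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mayr and Ruškuc proved that residual finiteness passes from a direct product to its factors in congruence modular varieties. For finite type they proved the same for finite presentability, and showed that products preserve finite generation in Mal'cev varieties. We prove all three theorems under strictly weaker Mal'cev conditions. For finite generation and finite presentability our conditions are the weakest possible. For residual finiteness we obtain exact criteria for expansions of locally finite varieties and of idempotent varieties. We also answer negatively, for both properties, the question of Mayr and Ruškuc whether modularity can be replaced by a Taylor term.

## 1. Introduction

All algebras are nonempty. We write $F(X)$ for the free algebra on $X$ in the variety $\mathcal V$ under discussion, and identify its elements with terms. An algebra $A$ satisfies $(*)$ if there is $a_0\in A$ such that
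$$\{f(a_0,\dots,a_0): f\text{ a basic operation}\}\text{ is finite.}\tag{$*$}$$
This is automatic in finite type.

### Known results

The best general results are those of Mayr and Ruškuc [MR].

- In a congruence modular variety, $A\times B$ is residually finite if and only if $A$ and $B$ are [MR, Theorem 4.2].
- In a congruence modular variety, if $A,B$ satisfy $(*)$ and $A\times B$ is finitely presented, then so are $A$ and $B$ [MR, Theorem 3.5].
- In a Mal'cev variety, if $A,B$ satisfy $(*)$ and are finitely generated, then so is $A\times B$ [MR, Theorem 2.2, also known to A. Geddes].

The sequel [MR2] extends the last two results to subdirect products and relaxes $(*)$, but keeps the hypotheses of modularity and permutability.

The other known results concern classes that are not closed under adding operations. All three conclusions hold for idempotent algebras [MR]. Gray and Ruškuc [GR] showed that residual finiteness passes from $A\times B$ to $A$ for semigroups and whenever $B$ has a one-element subalgebra, but not for unary algebras. De Witt [dW] settled the monounary case.

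Question 5.5 of [MR] asks whether the results on residual finiteness and finite presentability hold for generalizations of congruence modular varieties, for example varieties with a Taylor term. I know of no earlier answer.

### Three conditions

Let $p(x,z_1,\dots,z_k)$ be a term. It is called

- *transitive* if $\mathcal V\models p(y,\bar v(y,w))\approx w$,
- *resetting* if $\mathcal V\models p(y,\bar v(y,w))\approx e(w)$,
- *covering* if $\mathcal V\models p(e(w),\bar v(y,w))\approx y$,

in each case for some $k$-tuple $\bar v$ of binary terms and some unary term $e$. A transitive term is both resetting and covering. Consider the following conditions on $\mathcal V$.

**(G)** There are a transitive term $p$ and a tuple $\bar u$ of unary terms with $\mathcal V\models p(x,\bar u(z))\approx x$.

**(R)** The generators $x,y$ are connected in the graph on $F(x,y)$ with edges $\{p(x,\bar c),p(y,\bar c)\}$, where $p$ is resetting and $\bar c$ is a tuple from $F(x,y)$.

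**(P)** The generators $x,y$ are connected in the graph on $F(x,y)$ with edges $\{p(s,\bar c),p(t,\bar c)\}$, where $p$ is covering and $s,t,\bar c$ are from $F(x,y)$.

A path amounts to a finite system of identities, so these are Mal'cev conditions. A Mal'cev term implies (G), and congruence modularity implies (P) and (R) (Proposition 7). All three implications are strict (Section 7).

### New results

An *expansion* of $\mathcal V$ is a variety whose type contains the type of $\mathcal V$ and which satisfies the identities of $\mathcal V$. It is a *finite expansion* if finitely many symbols are added. Mal'cev conditions are inherited by expansions.

For an infinite cardinal $\kappa$, an algebra is *residually $<\kappa$* if any two distinct elements are separated by a congruence with fewer than $\kappa$ classes.

**Theorem 1.** Let $\mathcal V$ be a variety.

(a) If $\mathcal V$ satisfies (R) and $A,B\in\mathcal V$, then $A\times B$ is residually finite if and only if $A$ and $B$ are. The same holds for "residually $<\kappa$", for every infinite $\kappa$.

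(b) If $\mathcal V$ fails (R) and $F(x,y)$ is finite, then an expansion of $\mathcal V$ by one unary operation contains $A,B$ such that $A\times B$ is residually finite and $A$ is not. With finitely many new unary operations, $A\times B$ can also be made finitely generated.

(c) If $\mathcal V$ is any variety failing (R), then for some infinite $\kappa$ some expansion contains $A,B$ such that $A\times B$ is residually $<\kappa$ and $A$ is not.

(d) If $\mathcal V$ is idempotent, then residual finiteness passes to direct factors in every expansion of $\mathcal V$ if and only if every *finite* member of $\mathcal V$ has a modular congruence lattice.

**Theorem 2.** (a) Let $\mathcal V$ satisfy (P), let $A,B\in\mathcal V$, and let $A$ satisfy $(*)$. If $A\times B$ is finitely presented, then so is $B$.

(b) A variety of finite type satisfies (P) if and only if finite presentability passes to direct factors in each of its finite expansions.

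**Theorem 3.** (a) Let $\mathcal V$ satisfy (G), and let $A,B\in\mathcal V$ be finitely generated. If one of them satisfies $(*)$, then $A\times B$ is finitely generated.

(b) A variety of finite type satisfies (G) if and only if products of two finitely generated algebras are finitely generated in each of its finite expansions.

Every variety satisfying a given Mal'cev condition interprets a variety of finite type satisfying it. So, for finite type, a Mal'cev condition guarantees the conclusion of Theorem 2 exactly when it implies (P), and that of Theorem 3 exactly when it implies (G).

Finite generation always passes to factors, and residual finiteness always passes to products. The remaining implication is from finitely presented factors to a finitely presented product. No Mal'cev condition with a nontrivial model guarantees it.

**Theorem 4.** Let $\mathcal V$ be nontrivial, and let $\mathcal W$ be obtained by adding one unary operation and no identities. Then the square of the free algebra of rank two in $\mathcal W$ is not finitely presented. If $\mathcal V$ satisfies (G), then no product $A\times B$ with $A$ infinite and $|B|>1$ is finitely presented in $\mathcal W$.

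Together with Proposition 7 and Section 7, these theorems give the following.

**Corollary 5.** Let $\mathcal V$ be idempotent and of finite type.

- Products preserve finite generation in all finite expansions of $\mathcal V$ if and only if $\mathcal V$ has a Mal'cev term.
- Finite presentability passes to factors in all finite expansions of $\mathcal V$ if and only if $\mathcal V$ is congruence modular.
- If $\mathcal V$ is locally finite, the previous statement also holds for residual finiteness.

In particular, neither residual finiteness nor finite presentability need pass to factors in a Taylor variety, even a congruence 4-permutable one.

One case is not settled here. If $\mathcal V$ is not idempotent and $F(x,y)$ is infinite, we prove that (R) is necessary for the statement about all cardinals, but give no exact criterion for residual finiteness alone.

## 2. Rows of a congruence

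For a congruence $\rho$ of $A\times B$ and $b\in B$, the *row* of $\rho$ at $b$ is the equivalence relation
$$\rho_b=\{(a,a'):(a,b)\mathrel\rho(a',b)\}$$
on $A$. It need not be a congruence. Let $\sigma(\rho)$ be the equivalence relation generated by all the rows. In the modular case this is the congruence used in [MR].

**Lemma 6.**

(a) If $(s,t)\in\rho_b$, then $(p(s,\bar a),p(t,\bar a))\in\rho_{p(b,\bar c)}$ for every term $p$ and all tuples $\bar a$ from $A$ and $\bar c$ from $B$.

(b) $\sigma(\rho)$ is a congruence of $A$ with at most as many classes as $\rho$.

(c) Suppose $\rho$ is generated by a set $\Sigma$ of pairs of the form $((s,b),(t,b))$. Then $\rho$-related elements have equal second coordinates. The row $\rho_d$ is the equivalence relation generated by the pairs $(p(s,\bar a),p(t,\bar a))$ such that $((s,b),(t,b))\in\Sigma$ and $p(b,\bar c)=d$ for some $\bar c$.

*Proof.* For (a), apply the polynomial $p(\,\cdot\,,(a_1,c_1),\dots,(a_k,c_k))$.

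By (a), every unary polynomial of $A$ preserves the union of the rows, so it preserves $\sigma(\rho)$. Also $\sigma(\rho)$ contains $\rho_b$, which has at most as many classes as $\rho$. This proves (b).

For (c), $\rho$ is the equivalence relation generated by the images of the pairs in $\Sigma$ under unary polynomials. The two members of each image have equal second coordinates, so a chain of images that starts in $A\times\{d\}$ stays there. ∎

Let **(S)** be the condition obtained from (R) by replacing "resetting" with "transitive". It expresses Gumm's shifting lemma [Gu] for the projection kernels of a product. The equivalence of (S) with modularity for idempotent varieties is essentially known (compare the pentagons in [Op]); we include a proof.

**Proposition 7.** Put $F=F(x,y)$.

(a) A Mal'cev term implies (G), (G) implies (S), and (S) implies (P) and (R).

(b) If $F\times F$ has a modular congruence lattice, then (S) holds.

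(c) If (S) holds and $A,B\in\mathcal V$, then all rows of any congruence of $A\times B$ are equal.

(d) If $\mathcal V$ is idempotent, then (G) is equivalent to having a Mal'cev term, and each of (P), (R), (S) is equivalent to congruence modularity.

*Proof.* (a) For a Mal'cev term $p$, take $\bar v=(y,w)$ and $\bar u=(z,z)$. Under (G), the edge $\{p(x,\bar u(x)),p(y,\bar u(x))\}$ is $\{x,y\}$. The last implication holds because transitive terms are resetting and covering.

(b) Let $\eta_1,\eta_2$ be the kernels of the first and second projections of $F\times F$, and let
$$\theta=\mathrm{Cg}((x,x),(y,x))\le\eta_2 .$$
The pair $((x,y),(y,y))$ lies in $\eta_2\wedge(\eta_1\vee\theta)$, which equals $\theta$ by modularity. Lemma 6(c), applied to the row $\theta_y$, gives a path as in (S).

(c) Let $(a,a')\in\rho_b$ and $b'\in B$. Substitute $a,a'$ for $x,y$ in a path witnessing (S). Each term $p$ on the path satisfies $p(b,\bar v(b,b'))=b'$. By Lemma 6(a), every edge lands in $\rho_{b'}$, so $(a,a')\in\rho_{b'}$.

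(d) All unary terms are now the identity. If (G) holds, then $m(x,y,w)=p(x,\bar v(y,w))$ is a Mal'cev term. Transitive, resetting and covering terms coincide, so (R) is (S). It remains to deduce modularity from (P).

Take $\theta$ as in (b). For $s\in F$ we have $(s,x)=s((x,x),(y,x))\mathrel\theta(x,x)$, so the row $\theta_x$ is total. By Lemma 6(a), each edge in (P) lies in $\theta_y$. Hence $(x,y)\mathrel\theta(y,y)$.

Define $\varphi:F(x_1,x_2,x_3,x_4)\to F\times F$ by
$$\varphi(t)=(t(x,x,y,y),\,t(y,x,x,y)).$$
It is onto, because idempotence gives $(s,t)=s\big(t((x,x),(x,y)),\,t((y,x),(y,y))\big)$. Therefore
$$(x_1,x_4)\in\varphi^{-1}(\theta)=\ker\varphi\vee\mathrm{Cg}(x_2,x_3).$$
Choose a chain $x_1=m_0,\dots,m_n=x_4$ whose steps lie alternately in these two congruences. Then
$$m_i(x,x,y,y)\approx m_{i+1}(x,x,y,y)\quad(i\text{ even}),$$
$$m_i(x,y,y,z)\approx m_{i+1}(x,y,y,z)\quad(i\text{ odd}).$$
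Both kinds of step preserve the value at $(y,x,x,y)$, so $m_i(y,x,x,y)\approx y$ for all $i$. By Day's theorem [Da], the existence of such terms is equivalent to congruence modularity. ∎

## 3. Residual finiteness: proof of Theorem 1

### Part (a)

The implication from the factors to the product follows by composing with the projections. For the converse, let $A\times B$ be residually $<\kappa$, and let $a\ne a'$ in $A$.

Substitute $a,a'$ for $x,y$ in a path witnessing (R). The ends of some edge have distinct images. So there are a resetting term $p$ and a tuple $\bar c$ from $A$ such that the polynomial $q=p(\,\cdot\,,\bar c)$ satisfies $q(a)\neq q(a')$.

Let $\bar v,e$ witness that $p$ is resetting. Fix $b_0\in B$ and put $d=e(b_0)$. Choose a congruence $\rho$ with fewer than $\kappa$ classes that separates $(q(a),d)$ from $(q(a'),d)$.

For every $b\in B$ we have $p(b,\bar v(b,b_0))=d$. By Lemma 6(a), $q$ maps every row of $\rho$ into $\rho_d$. It therefore maps $\sigma(\rho)$ into $\rho_d$. As $(q(a),q(a'))\notin\rho_d$, the congruence $\sigma(\rho)$ separates $a$ from $a'$. It has fewer than $\kappa$ classes by Lemma 6(b). The argument for $B$ is symmetric. ∎

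### The obstruction when (R) fails

Suppose (R) fails. Let $\delta$ be the partition of $F(x,y)$ into the connected components of the graph in (R).

If $p$ is resetting and $f$ is a basic operation, then $f(z'_1,\dots,p(x,\bar z),\dots,z'_m)$ is resetting, as one sees by substituting $w$ for the new variables. So basic translations send edges to edges, and $\delta$ is a congruence.

Put
$$D=F(x,y)/\delta,\quad d_0=x/\delta,\quad d_1=y/\delta,\quad E=F(y,w),\quad E_0=F(w)\le E.$$
Then $d_0\ne d_1$, but $p(d_0,\bar c)=p(d_1,\bar c)$ for all resetting $p$ and all $\bar c$ from $D$.

Let $\gamma$ be the congruence of $D\times E$ generated by $((d_0,y),(d_1,y))$. By Lemma 6(c), $\gamma$-related elements have equal second coordinates, and
$$\gamma_r\text{ is the equality relation for every }r\in E_0.\tag{1}$$
Indeed, a term $p$ with $p(y,\bar v)=r\in E_0$ is resetting.

Define maps of sets $\chi:D\to D$ and $\psi:E\to E$ by
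$$\chi d=\begin{cases}d_0&d=d_0,\\ d_1&d\neq d_0,\end{cases}\qquad
\psi r=\begin{cases}w&r\in E_0,\\ y&r\notin E_0.\end{cases}$$
They satisfy
$$(\chi d,y)\mathrel\gamma(\chi d',y)\quad\text{for all }d,d'\in D,\tag{2}$$
$$(d,r)\mathrel\gamma(d',r')\ \Longrightarrow\ (\chi d,\psi r)\mathrel\gamma(\chi d',\psi r').\tag{3}$$
Here (2) is immediate from the definition of $\gamma$. In (3) we have $r=r'$; use (1) if $r\in E_0$, and (2) otherwise.

### Part (b)

Now $D$ and $E$ are finite. Let $A\le D^{\mathbb N}$ consist of the eventually constant sequences. Let $B\le E^{\mathbb N}$ consist of the eventually constant sequences whose final value lies in $E_0$. Expand both by a unary operation $f$:
$$f(a_0,a_1,\dots)=(\chi a_1,\chi a_2,\dots),\qquad f(b_0,b_1,\dots)=(y,\psi b_0,\psi b_1,\dots).$$

*The algebra $A$ is not residually finite.* This step is an instance of de Witt's criterion [dW]. Let $a^{(k)}$ have $d_1$ in position $k$ and $d_0$ elsewhere, and let $o$ be the constant sequence with value $d_0$. Then $f(a^{(k+1)})=a^{(k)}$ and $f(a^{(0)})=f(o)=o$. A congruence of finite index identifies $a^{(k)}$ and $a^{(l)}$ for some $k<l$. Applying $f^l$ shows that it identifies $o$ and $a^{(0)}$.

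*The product $A\times B$ is residually finite.* Call $(a_i,b_j)\in D\times E$ the *$(i,j)$-entry* of $(a,b)$. For $n\in\mathbb N$ define
$$(a,b)\mathrel{\rho^n}(a',b')\iff (a_i,b_j)\mathrel\gamma(a'_i,b'_j)\ \text{ whenever } i+j\le n.$$
This is a congruence of finite index of the $\mathcal V$-reduct of $A\times B$.

It is also compatible with $f$. The $(i,0)$-entry of $f(a,b)$ is $(\chi a_{i+1},y)$, whose $\gamma$-class is independent of $(a,b)$ by (2). For $j\ge1$, the $(i,j)$-entry is $(\chi a_{i+1},\psi b_{j-1})$. By (3), its class is determined by the class of the $(i+1,j-1)$-entry of $(a,b)$, which has the same index sum.

The congruences $\rho^n$ separate points. If $b_j\neq b'_j$, then $\rho^j$ separates $(a,b)$ from $(a',b')$. If $b=b'$ and $a_i\neq a'_i$, choose $j$ with $b_j\in E_0$. Then $\rho^{i+j}$ separates them, by (1).

*Making the product finitely generated.* For $d\in D$ and $r\in E$, add unary operations $g_d$ and $h_{d,r}$, acting by
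$$g_d(a,b)=\big((d,a_0,a_1,\dots),\,b\big),\qquad h_{d,r}(a,b)=\big((d,d,\dots),\,(r,b_0,b_1,\dots)\big).$$
They act coordinatewise, so they come from operations on $A$ and on $B$.

The $\rho^n$-class of $(a,b)$ determines $b_0,\dots,b_n$. Among the entries with $i+j\le n$, it therefore determines all entries of $h_{d,r}(a,b)$ and the $(0,j)$-entries of $g_d(a,b)$. For $i\ge1$, the $(i,j)$-entry of $g_d(a,b)$ is the $(i-1,j)$-entry of $(a,b)$. So each $\rho^n$ remains a congruence. The product is still residually finite, and $A$ still is not.

Start with the finitely many pairs of constant sequences in $A\times B$. The operations $h_{d,r}$ produce every pair whose first coordinate is constant. The operations $g_d$ then produce all of $A\times B$. ∎

### Part (c)

Let $\kappa>|E|$ be an infinite strong limit cardinal. Put $A=D^\kappa$. Let $B\le E^\kappa$ consist of the sequences with $b_j\in E_0$ for all sufficiently large $j<\kappa$.

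For each $k<\kappa$ add a unary operation $f_k$. On $A$, let $f_k(a)$ be the constant sequence with value $\chi a_k$. On $B$, let $f_k(b)_j=y$ for $j<k$ and $f_k(b)_j=\psi b_j$ for $j\ge k$.

Any two distinct members of $\{d_0,d_1\}^\kappa$ are sent by some $f_k$ to the two constant sequences with values $d_0$ and $d_1$. A congruence separating these two sequences thus has at least $2^\kappa$ classes. So $A$ is not residually $<\kappa$.

For $n<\kappa$, let $\rho^n$ relate two elements of $A\times B$ when their $(i,j)$-entries are $\gamma$-related for all $i\le j\le n$. This is a congruence of the $\mathcal V$-reduct with at most $|D\times E|^{|n+1|}<\kappa$ classes.

The $(i,j)$-entry of $f_k(a,b)$ is $(\chi a_k,y)$ if $j<k$, and $(\chi a_k,\psi b_j)$ if $k\le j$. By (2) and (3), $\rho^n$ is compatible with $f_k$. These congruences separate points as in part (b), where we now choose $j\ge i$ with $b_j\in E_0$ and use $\rho^j$. ∎

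### Part (d)

Suppose a finite $C\in\mathcal V$ has a nonmodular congruence lattice. The variety generated by $C$ is idempotent and locally finite, and it fails (R) by Proposition 7(d). Part (b) supplies a counterexample in an expansion of $\mathcal V$.

Conversely, suppose all finite members of $\mathcal V$ have modular congruence lattices. Let $A,B$ lie in an expansion of $\mathcal V$, and let $\rho$ be a congruence of finite index on $A\times B$. We claim that all its rows are equal.

To prove the claim, work with $\mathcal V$-reducts. Let $\mathcal U$ be the variety generated by the finite algebra $(A\times B)/\rho$. The square of its free algebra of rank two is a finite member of $\mathcal V$, so $\mathcal U$ satisfies (S) by Proposition 7(b).

By idempotence, $a\mapsto(a,b)/\rho$ is a homomorphism for each $b$. Let $\alpha$ be the intersection of the kernels of these maps, and define $\beta$ on $B$ symmetrically. Then $A/\alpha$ and $B/\beta$ belong to $\mathcal U$, and $\alpha\times\beta\le\rho$. Applying Proposition 7(c) to the induced congruence of $A/\alpha\times B/\beta$ proves the claim.

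Thus every row equals $\sigma(\rho)$, which by Lemma 6(b) is a congruence of finite index of the expanded algebra $A$. If $\rho$ separates $(a,b)$ from $(a',b)$, then $\sigma(\rho)$ separates $a$ from $a'$. So residual finiteness passes to $A$, and likewise to $B$. ∎

## 4. Finite presentability of factors: proof of Theorem 2

We use the standard fact that if $C$ is finitely presented in a variety, then $C/\theta$ is finitely presented there if and only if $\theta$ is a finitely generated congruence. Let $\eta$ be the kernel of the projection $A\times B\to B$.

### Part (a)

We show that $\eta$ is finitely generated whenever $A\times B$ is finitely generated. Fix $b_0\in B$.

**Claim.** For all $a,a'\in A$ there is a finitely generated congruence $\theta\le\eta$ such that $(a,a')\in\theta_b$ for every $b\in B$.

Take a path witnessing (P), with edges $\{p_i(s_i,\bar c_i),p_i(t_i,\bar c_i)\}$ and identities $p_i(e_i(w),\bar v_i(y,w))\approx y$. Let $\theta$ be generated by the finitely many pairs
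$$\big((s_i(a,a'),e_i(b_0)),\ (t_i(a,a'),e_i(b_0))\big).$$
For any $b$ we have $p_i(e_i(b_0),\bar v_i(b,b_0))=b$. By Lemma 6(a), each edge of the path, evaluated at $(a,a')$, lies in $\theta_b$. This proves the claim.

Let $Z$ be a finite generating set of $A\times B$, and let $a_0$ witness $(*)$. Let $K\subseteq A$ be the finite set consisting of the first coordinates of members of $Z$ and all elements $f(a_0,\dots,a_0)$. Taking a finite join of congruences from the claim gives a finitely generated $\theta\le\eta$ with
$$(a,b)\mathrel\theta(a_0,b)\qquad(a\in K,\ b\in B).$$

The set $T=\{(a,b):(a,b)\mathrel\theta(a_0,b)\}$ contains $Z$. It is a subalgebra, since for $(a_1,b_1),\dots,(a_m,b_m)\in T$ and a basic operation $f$,
$$(f(\bar a),f(\bar b))\mathrel\theta(f(a_0,\dots,a_0),f(\bar b))\mathrel\theta(a_0,f(\bar b)).$$
Hence $T=A\times B$ and $\theta=\eta$. ∎

### Part (b)

One direction follows from (a). For the other, suppose finite presentability passes to factors in all finite expansions of $\mathcal V$. We may assume that $\mathcal V$ is nontrivial.

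Let $A$ and $B$ both be $F(x_0,x_1,\dots)$, and enumerate this countable algebra without repetition as $c_0,c_1,\dots$. Add a constant $o$ and unary operations $s,t,g$ as follows.

| | on $A$ | on $B$ |
|---|---|---|
| $o$ | $x_0$ | $c_0$ |
| $s$ | the endomorphism $x_i\mapsto x_{i+1}$ | identity |
| $t$ | the endomorphism $x_i\mapsto c_i$ | identity |
| $g$ | constant with value $x_0$ | $c_j\mapsto c_{j+1}$ |

In $A\times B$ we have $ts^ig^j(o)=(c_i,c_j)$. So $A\times B$ is generated by its constants. It is therefore the free algebra of rank zero in the variety it generates, and is finitely presented there. This variety is a finite expansion of $\mathcal V$. By hypothesis $B$ is finitely presented in it, so $\eta$ is finitely generated.

For $n\geq1$, let $\theta^n$ be the congruence of the $\mathcal V$-reduct of $A\times B$ generated by all pairs
$$((a,b),(a',b)),\qquad a,a'\in A,\quad b\in F(x_0,\dots,x_{n-1}).$$
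The operations $s,t$ are endomorphisms of this reduct and preserve the set of generating pairs, so they preserve $\theta^n$. The operation $g$ is constant on every $\eta$-class. Hence the $\theta^n$ form an ascending chain of congruences of the expanded algebra. Their union is $\eta$, so $\theta^n=\eta$ for some $n$.

In particular, $(x_0,x_1)$ lies in the row of $\theta^n$ at $x_n$. Apply Lemma 6(c) in $\mathcal V$. It gives a path from $x_0$ to $x_1$ with edges $\{p(a,\bar a),p(a',\bar a)\}$, where each $p$ is a $\mathcal V$-term such that
$$p(b,\bar d)=x_n\quad\text{for some }b\in F(x_0,\dots,x_{n-1})\text{ and some }\bar d.$$
Substituting $y$ for $x_n$ and $w$ for all other generators in this equation shows that $p$ is covering. Substituting $x$ for $x_0$ and $y$ for all other generators in the path then gives (P). ∎

## 5. Finite generation: proof of Theorem 3

### Part (a)

The argument refines that of [MR, Theorem 2.2]. Let $p,\bar u,\bar v$ witness (G). Assume that $B$ satisfies $(*)$ at $b_0$, and fix $a_0\in A$. Pairing tuples entry by entry, we have in $A\times B$
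$$p\big((a,b),(\bar u(a_0),\bar v(b,b'))\big)=(a,b'),\tag{4}$$
$$p\big((a,b),(\bar v(a,a'),\bar u(b_0))\big)=(a',b).\tag{5}$$

Let $K\subseteq B$ be the finite set consisting of $b_0$, all $u_j(b_0)$, and all $f(b_0,\dots,b_0)$ with $f$ basic. Let $X,Y$ be finite generating sets of $A,B$. Let $S$ be the subalgebra generated by the finite set
$$(X\times\{b_0\})\ \cup\ (\{a_0\}\times Y)\ \cup\ \{(u_j(a_0),v_j(b,b')): b,b'\in K,\ 1\le j\le k\}.$$

By (4), the set $T=\{a:(a,b)\in S\}$ is the same for all $b\in K$. It contains $X$. It is closed under every basic operation $f$, because both $b_0$ and $f(b_0,\dots,b_0)$ lie in $K$. Hence $A\times K\subseteq S$.

Since $S$ contains $\{a_0\}\times Y$, for each $b\in B$ it contains some $(a,b)$. By (5) it contains $(a',b)$ for every $a'\in A$. Thus $S=A\times B$. ∎

### Part (b)

One direction follows from (a). The construction for the other works for a nontrivial $\mathcal V$ of any type.

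Let $X=\{x_0,x_1,\dots\}$, $A=F(X)$ and $B=F(y,w)$. Add a unary operation $f$. On $A$, put $f(x_i)=x_{i+1}$, and $f(a)=x_0$ for $a\notin X$. On $B$, let $f$ be constant with value $y$. Then $A$ is generated by $x_0$, and $B$ by $y,w$.

Suppose $A\times B$ has a finite generating set. It lies in $F(x_0,\dots,x_{n-1})\times B$ for some $n\ge1$. The $\mathcal V$-subalgebra generated by
$$\big(F(x_0,\dots,x_{n-1})\times B\big)\cup\big(X\times\{y\}\big)$$
contains the image of $f$, so it is closed under $f$. It is therefore all of $A\times B$, and contains $(x_n,w)$.

In the first coordinate, substitute $x$ for $x_n$ and $z$ for every other generator. Then $(x,w)$ lies in the subalgebra of $F(x,z)\times F(y,w)$ generated by $(x,y)$ and $F(z)\times F(y,w)$. So there are $\mathcal V$-terms with
$$(x,w)=p\big((x,y),(u_1(z),v_1(y,w)),\dots,(u_k(z),v_k(y,w))\big).$$
The two coordinates of this equation are the identities of (G). ∎

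## 6. Finite presentability of products: proof of Theorem 4

Write $f$ for the new operation, and let $H$ be the free algebra of rank two in $\mathcal W$. It maps onto both algebras constructed in the proof of Theorem 3(b). So $H$ is infinite, and if (G) fails then $H\times H$ is not even finitely generated. It therefore suffices to prove the second assertion.

Assume (G). Suppose $C=A\times B$ is finitely presented in $\mathcal W$, with $A$ infinite and $b\ne b'$ in $B$. By (4), there is a fixed tuple $\bar c$ from $C$ such that
$$f(a,b)=p(f(a,b'),\bar c)\qquad\text{for all }a\in A,\tag{6}$$
where $p$ is a $\mathcal V$-term.

Choose a finite set $T$ of terms in the generators of the presentation that is closed under subterms and contains both sides of each relation, as well as a term for each entry of $\bar c$. Let $K\subseteq C$ be the set of values of these terms. Pick $a$ with $(a,b)\notin K$. Let $g:C\to C$ be a map that differs from $f$ exactly at $(a,b)$.

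Let $C'\in\mathcal W$ be the $\mathcal V$-algebra $C\times C$ with the operation $f^{C'}(d,d')=(f(d),g(d))$. Assign $(z,z)\in C'$ to each generator $z$. By induction on terms, a term of $T$ with value $d$ in $C$ has value $(d,d)$ in $C'$, since $f$ and $g$ agree on $K$. So the relations hold, and the assignment extends to a homomorphism $C\to C'$.

Its first component is an endomorphism of $C$ fixing the generators, hence the identity. Its second component $h$ preserves the $\mathcal V$-operations, fixes $K$ pointwise, and satisfies $h\circ f=g$. Applying $h$ to (6) gives
$$g(a,b)=p(g(a,b'),\bar c)=p(f(a,b'),\bar c)=f(a,b),$$
a contradiction. ∎

## 7. Examples

### Varieties satisfying the conditions

In each case below, arbitrary further operations may be present, subject to no compatibility laws.

1. The identities $x\cdot1\approx x$, $x\cdot0\approx0$ and $x+0\approx0+x\approx x$ imply (G), hence also (P) and (R). Take $p=x\cdot z_1+z_2$, $\bar u=(1,0)$ and $\bar v=(0,w)$. This covers all expansions of bounded lattices and of semirings with $0$ and $1$.

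2. The identities $x\cdot1\approx x$ and $x\cdot0\approx0$ alone imply (R), since $x\cdot z$ is resetting and gives the edge $\{x\cdot1,y\cdot1\}$. Likewise, $x-x\approx0$ and $x-0\approx x$ imply (R).

3. The identities $x\cdot1\approx1\cdot x\approx x$ imply (P), since $x\cdot z$ is covering. So finite presentability passes to factors in every finite expansion of the variety of monoids.

The only idempotent term operations of $(\mathbb N,+,\cdot,0,1)$ are projections. So the variety it generates satisfies all three conditions but has no Taylor term, and in particular is not congruence modular. Thus parts (a) of Theorems 1–3 strictly extend the corresponding theorems of [MR].

Condition (P) does not imply (R). In meet semilattices with $1$, a term containing $x$ satisfies $p(y,\bar v)\le y$ and so is not resetting. All edges in (R) are then loops.

For pointed varieties, two of our conditions are known in categorical algebra: (G) is Bourn's strong unitality (see [BGJ]), and (P) is Janelidze's condition of normal projections [Ja].

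### Counterexamples with a Taylor term

A semilattice operation is a Taylor term. For semilattices there are particularly small counterexamples.

*Residual finiteness.* Let $A=(\mathbb Z,\max,+1)$ and $B=(\mathbb N,\max,+1)$. Congruence classes of $A$ are intervals. A congruence of finite index has a class unbounded below, and applying $+1$ repeatedly shows that it is total. So $A$ has no nontrivial finite quotient.

For $n\in\mathbb N$, relate $(a,b)$ and $(a',b')$ if either $b,b'\ge n$, or $b=b'<n$ and $a,a'$ have the same nearest point in the interval $[-(n-b),\,n-b]$. This equivalence relation has finite index and is compatible with $\max$ and $+1$. Any two distinct elements are separated for large $n$. So $A\times B$ is residually finite.

*Finite presentability.* Expand $A=(\{0,1\},\min)$ and $B=(\mathbb N,\min)$ by constants $c_i=(i,0)$ and unary operations $g_i(a,b)=(i,b+1)$, for $i=0,1$. The product is generated by its constants, so it is finitely presented in the variety it generates.

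Identifying $(0,k)$ with $(1,k)$ for all $k<n$ gives a congruence. These congruences form a strictly ascending chain whose union is the kernel of the projection onto $B$. So $B$ is not finitely presented in that variety.

### Counterexamples in 4-permutable varieties

The following algebras are modelled on Polin's variety [Po]. Define ternary operations on $D=E=\{0,1\}$:

| | $p_1(x,y,z)$ | $p_2(x,y,z)$ | $p_3(x,y,z)$ |
|---|---|---|---|
| $D$ | $x$ | $x+y+z \bmod 2$ | $z$ |
| $E$ | $x\vee(\neg y\wedge z)$ | $x\vee y\vee z$ | $z\vee(\neg y\wedge x)$ |

Both algebras are idempotent and satisfy
$$x\approx p_1(x,y,y),\qquad p_i(x,x,y)\approx p_{i+1}(x,y,y)\ \ (i=1,2),\qquad p_3(x,x,y)\approx y.$$
These are the Hagemann–Mitschke identities for congruence 4-permutability [HM].

The equivalence relation on $D\times E$ whose only nontrivial class is $D\times\{1\}$ is a congruence. Indeed, whenever $p_i^E$ takes the value $0$, its arguments are $0$ in every position on which $p_i^D$ depends. The two rows of this congruence differ. By Proposition 7, the locally finite variety generated by $D\times E$ fails (S), hence also (P) and (R).

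Theorems 1(b) and 2(b) now give counterexamples to both properties in 4-permutable varieties of finite type, with $A\times B$ finitely generated. The number 4 is least possible, since 3-permutable varieties are congruence modular. This completes the proof of Corollary 5.

## References

[BGJ] D. Bourn, M. Gran, P.-A. Jacqmin, *On the naturalness of Mal'tsev categories*, arXiv:1904.06719.

[Da] A. Day, *A characterization of modularity for congruence lattices of algebras*, Canad. Math. Bull. 12 (1969), 167–173.

[dW] B. de Witt, *Residual finiteness and related properties in monounary algebras and their direct products*, arXiv:2008.07943.

[GR] R. Gray, N. Ruškuc, *On residual finiteness of direct products of algebraic systems*, Monatsh. Math. 158 (2009), 63–69.

[Gu] H. P. Gumm, *Geometrical methods in congruence modular algebras*, Mem. Amer. Math. Soc. 286 (1983).

[HM] J. Hagemann, A. Mitschke, *On $n$-permutable congruences*, Algebra Universalis 3 (1973), 8–12.

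[Ja] Z. Janelidze, *Characterization of pointed varieties of universal algebras with normal projections*, Theory Appl. Categ. 11 (2003), 212–214.

[MR] P. Mayr, N. Ruškuc, *Finiteness properties of direct products of algebraic structures*, J. Algebra 494 (2018), 167–187. Numbering follows arXiv:1604.05408.

[MR2] P. Mayr, N. Ruškuc, *Generating subdirect products*, arXiv:1802.09325.

[Op] J. Opršal, *Taylor's modularity conjecture and related problems for idempotent varieties*, arXiv:1602.08639.

[Po] S. V. Polin, *Identities in congruence lattices of universal algebras*, Mat. Zametki 22 (1977), 443–451.
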